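\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{con}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Many graphs are determined by their Ihara zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Durfee and Martin conjectured that almost all graphs are determined by their zeta functions. We prove this on a logarithmic scale: for large $n$, at least $2^{\binom n2-n(\log n)^{63}}$ graphs of order $n$ are determined by the Ihara zeta function alone. The exponent is asymptotically optimal.

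The same graphs are determined by the Ihara zeta function of the cone, by the Bartholdi zeta function, and by any two of the adjacency, Laplacian and signless Laplacian spectra.
\end{abstract}

\maketitle

\section{Introduction}

How many unlabeled simple graphs of order $n$ can be recovered from a spectral invariant? There are $2^{(1/2-o(1))n^2}$ graphs in all, and Haemers' conjecture says that almost all of them are determined by their adjacency spectrum (DS). What has been proved is far weaker. Koval and Kwan \cite{KK} showed that at least $e^{cn}$ graphs are DS. The bounds for the Laplacian $L$ and the signless Laplacian $|L|$ are also exponential (see \cite{KK}).

Durfee and Martin \cite{DM} proposed using the Ihara zeta function $Z_G$, which counts closed walks without backtracking, and the Bartholdi zeta function $\mathcal Z_G$, a two-variable refinement of it. Writing $G^*$ for the cone over $G$ and $\bar G$ for the complement, their four methods record the order of $G$ together with:
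\begin{enumerate}
\item[(M1)] $Z_{G^*}$;
\item[(M2)] the number of edges, $Z_G$ and $Z_{\bar G}$;
\item[(M3)] $\mathcal Z_G$;
\item[(M4)] $\mathcal Z_G$ and $\mathcal Z_{\bar G}$.
\end{enumerate}
They proved that $Z_G$ and $Z_{G^*}$ each separate almost all cospectral pairs obtained by Godsil--McKay switching on four vertices \cite[Thm 4.2, Cor 4.3]{DM}. This separates a graph from one particular mate. They conjectured that each method, and even $Z_G$ alone, separates almost every graph from \emph{all} others \cite[Conj 5.1, 5.2]{DM}.

Recently Xiang \cite{X} proved that almost all graphs are determined by the spectra of $G$ and $\bar G$ together, and hence by (M4). The other invariants are not known to supply this pair of spectra for a typical graph. For (M3), the best lower bounds we know are the exponential ones inherited from the usual spectra, and we know of nothing better for (M1), (M2) or $Z_G$.

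Here we show that, for all large $n$, at least
\[ 2^{\binom n2-n(\log n)^{63}} \]
graphs of order $n$ are determined by $Z_G$ alone, and also by each of the four methods (Theorem \ref{thm:main}). Thus the logarithm of the number of such graphs is asymptotic to the logarithm of the number of all graphs. The same graphs are determined by any two of the three usual spectra, in line with the computations of \cite{DM}. A bound of the same form holds for graphs which are determined by (M3) but are not DS (Corollary \ref{cor:nonDS}). We do not prove the full conjecture, as our graphs form a vanishing fraction of all graphs.

\medskip
The paper is organized as follows.

In Section \ref{sec:ihara}, we consider graphs in which all vertices but one, $v$, have the same degree. For a regular graph, $Z_G$ says no more than the spectrum. With one exceptional vertex, it gives the spectra of both $G$ and $G-v$. This reduces the problem to excluding certain isotropic eigenvectors modulo every prime (Proposition \ref{prop:crit}). The reduction to primes adapts the method of Wang and Xu \cite{WX} and Wang \cite{W}.

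The graphs in question are too rare for results on uniformly random graphs to apply. In Section \ref{sec:con}, we attach a small layered graph to a random graph with prescribed degrees, and show that the coordinates of eigenvectors are well distributed on the layers, over every field.

In Section \ref{sec:flag}, we use edges to these layers to remove the unwanted eigenvectors. From \cite{X} we take the idea that a discriminant leaves only polynomially many candidates, which an independent random vector can avoid. We treat large primes by bounding the heights of structured vectors, in the spirit of \cite{NW} and \cite{X}, using dissociated sets as in \cite{TV}. Exposing one row at a time and decoupling quadratic forms go back to Costello, Tao and Vu \cite{CTV}, and the use of $\Z[x]$-modules in this subject to Van Werde \cite{VW}.

In Section \ref{sec:count}, we count the graphs obtained and discuss what remains open.

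\section{The Ihara zeta function} \label{sec:ihara}

Let $G$ have order $n$, size $e(G)$, adjacency matrix $A=A_G$, degree matrix $D$ and characteristic polynomial $\chi_G$. We write $\one$ for the all-ones vector, $e_a$ for the coordinate vector of a vertex $a$, and $\psi\cdot\psi'$ for the standard bilinear form. A graph is \emph{md2} if all its degrees are at least 2.

Bass' formula \cite{B} reads
\[ Z_G(t)^{-1}=(1-t^2)^{e(G)-n}\Delta_G(t),\qquad \Delta_G(t)=\det(I-tA+t^2(D-I)). \]
Pruning $G$, that is, repeatedly deleting vertices of degree at most 1, does not change $Z_G$. If $G$ is md2, then $Z_G^{-1}$ has degree $2e(G)$ and $\Delta_G$ has leading coefficient $\prod_a(\deg a-1)$. If $G$ is moreover connected and not a cycle, the pole of $Z_G$ at $t=1$ has order exactly $e(G)-n+1$ \cite{H}.

\subsection{Almost regular graphs}

\begin{lem} \label{lem:order}
Let $G$ be a connected md2 graph of order $n$ other than a cycle. If $G'$ has order at most $n$ and $Z_{G'}=Z_G$, then $G'$ is md2 of order $n$, $e(G')=e(G)$ and $\Delta_{G'}=\Delta_G$.
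\end{lem}

\begin{proof}
The pruned graph of $G'$ has $e(G)$ edges and, say, $n'$ vertices. Its Laplacian is singular, so $Z_{G'}$ has a pole of order at least $e(G)-n'+1$ at $t=1$. Hence $n'\ge n$, and the rest follows.
\end{proof}

\begin{lem} \label{lem:deg}
Let $\delta\in\{1,2\}$ and let $d$ be large. If $n$ positive integers have sum $nd-\delta$ and product $d^{n-1}(d-\delta)$, then they are $d,\dots,d,d-\delta$.
\end{lem}

\begin{proof}
Write them as $d+\epsilon_i$ and put $f(s)=s-\log(1+s)$. Then $\sum\epsilon_i=-\delta$ and $\sum f(\epsilon_i/d)=f(-\delta/d)$. The function $f$ is nonnegative, monotone on each side of $0$, and asymptotic to $s^2/2$ at $0$. So $|\epsilon_i|\le2$ for all $i$, and then $\sum\epsilon_i^2=\delta^2$. The only unwanted solution has $\delta=2$ and nonzero terms $-1,-1,-1,1$. It fails because $(d-1)^3(d+1)\ne d^3(d-2)$.
\end{proof}

Call a connected graph $G$ \emph{almost regular} if one vertex $v$ has degree $d+1-\delta$, where $\delta\in\{1,2\}$, and all others have degree $d+1$. In any graph with this degree sequence, $v$ denotes the exceptional vertex. Call $G$ \emph{rigid} if every $G'$ with the same degree sequence, $\chi_{G'}=\chi_G$ and $\chi_{G'-v}=\chi_{G-v}$ is isomorphic to $G$.

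\begin{prop} \label{prop:zeta}
Let $G$ be a rigid almost regular graph of order $n$, with $d$ large. Among graphs of order $n$, it is determined by each of the following: (i) $Z_G$; (ii) $Z_{G^*}$; (iii) any two of the spectra of $A$, $L$ and $|L|$.
\end{prop}

\begin{proof}
Let $E=e_ve_v^T$, so that $D=(d+1)I-\delta E$.

(i) By Lemmas \ref{lem:order} and \ref{lem:deg}, $Z_G$ determines $\Delta_G$ and the degree sequence. For any graph with these degrees,
\[ \Delta_G(t)=t^n\det(wI-A-\delta tE)=t^n\bigl(\chi_G(w)-\delta t\,\chi_{G-v}(w)\bigr),\qquad w=t^{-1}+dt. \]
The substitution $t\mapsto 1/(dt)$ fixes $w$ but not $t$. So $1$ and $t$ are linearly independent over $\Q(w)$, and $\Delta_G$ determines both $\chi_G$ and $\chi_{G-v}$.

(ii) Lemma \ref{lem:order}, applied to $G^*$, gives $\Delta_{G^*}$ and the sum and product of the degrees of $G$. Lemma \ref{lem:deg}, with $d+1$ in place of $d$, gives the degree sequence. Now put
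\[ w=t^{-1}+(d+1)t,\quad s=w-d-1,\quad \epsilon=\delta(1-t),\quad M=wI-A-\delta tE. \]
Then $M\one=s\one+\epsilon e_v$, so $\one\cdot M^{-1}\one=(ns-\epsilon+\epsilon^2\chi_{G-v}(w)/\det M)/s^2$. Expanding at the apex of the cone,
\[ \Delta_{G^*}=t^{n+1}\det M\,\bigl(t^{-1}+(n-1)t-\one\cdot M^{-1}\one\bigr)
=t^{n+1}\alpha\,\bigl(\chi_G(w)-\rho\,\chi_{G-v}(w)\bigr), \]
where $\alpha=t^{-1}+(n-1)t-(ns-\epsilon)/s^2$ and $\rho=\delta t+\epsilon^2/(s^2\alpha)$. We have $\rho\to0$ as $t\to0$ and $\rho\to\infty$ as $t\to\infty$, while $w\to\infty$ in both cases. Thus $\rho\notin\Q(w)$, and we conclude as in (i).

(iii) We know the spectrum of $A+xD$ for two values $x\in\{0,\pm1\}$. The traces of the first three powers give the first three power sums of the degrees. So the deviations of the degrees from $d+1$ have power sums $-\delta,\delta^2,-\delta^3$, which forces the degree sequence. After a shift of variable, the characteristic polynomial of $A+xD$ is $\chi_G+x\delta\chi_{G-v}$, and two values of $x$ give both terms.
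\end{proof}

\subsection{An arithmetic criterion}

Over a field, define quadratic forms $q_A(\psi)=\sum_{\text{edges }aa'}\psi_a\psi_{a'}$ and
\[ q(\psi)=\tfrac12\,\psi\cdot\psi\ \text{ in characteristic }\ne2,\qquad
q(\psi)=\sum_{a<a'}\psi_a\psi_{a'}\ \text{ in characteristic }2. \]

Given $n$, put $h=n-2$ and choose $\delta\in\{1,2\}$ with $\delta\equiv n \pmod 2$. Choose $\beta\in\{0,-1\}$ so that
\[ d=(h+\delta)/2+\beta \]
is even. Let $H$ be a $d$-regular graph of order $h$. From now on $A$ means $A_H$. Suppose two vertices $\tau,\tau'$ have the same neighbors among the remaining vertices, and are adjacent exactly when $\beta=-1$. Then $z_0=e_\tau-e_{\tau'}$ satisfies $Az_0=\beta z_0$. Let $b\in\{0,1\}^H$ satisfy
\begin{equation} \label{eq:b}
b\cdot\one=(h-\delta)/2,\qquad b\cdot z_0=1.
\end{equation}
Form $G=G(H,b)$ by adding vertices $v$ and $v'$ whose neighborhoods in $H$ have indicator vectors $b$ and $\one-b$, and joining $v$ to $v'$ if $\beta=0$. Then $v$ has degree $d+1-\delta$ and all other degrees are $d+1$.

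\begin{prop} \label{prop:crit}
The graph $G(H,b)$ is almost regular and rigid, provided that
\begin{enumerate}
\item[(i)] no real eigenvector of $A$ is orthogonal to $b$; and
\item[(ii)] for no prime $p$ does $A$ have an eigenvector $\psi$ over $\bar\F_p$ with
$\one\cdot\psi=b\cdot\psi=q(\psi)=q_A(\psi)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that, over some field, $A_G\psi=\lambda\psi$ and $\psi_v=\one\cdot\psi=0$. The identities
\[ A_G(e_v+e_{v'})=\one+\beta(e_v+e_{v'}),\qquad A_Gz_0=\beta z_0+e_v-e_{v'} \]
give $(\lambda-\beta)\psi_{v'}=0$ and $(\lambda-\beta)\,z_0\cdot\psi=-\psi_{v'}$. Hence $\psi_{v'}=0$, whether or not $\lambda=\beta$. So a nonzero such $\psi$ is an eigenvector of $A$ orthogonal to $\one$ and $b$.

By (i) the spectrum of $H$ is simple, so $H$ and $G$ are connected. As $G$ is not regular, its maximum degree $d+1$ is not an eigenvalue. Since
\begin{equation} \label{eq:one}
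(A_G-d-1)\one=-\delta e_v,
\end{equation}
a real eigenvector of $A_G$ vanishing at $v$ would be orthogonal to $\one$, contradicting (i). Therefore the vectors $A_G^ie_v$ span $\Q^n$.

Let $G'$ be as in the definition of rigidity. The numbers $e_v\cdot A_G^ie_v$ are determined by $\chi_{G-v}/\chi_G$. So there is a rational orthogonal matrix $T$ with $TA_G^ie_v=A_{G'}^ie_v$ for all $i$. Then $TA_G=A_{G'}T$, and $T\one=\one$ by \eqref{eq:one}. The lattice $\Lambda=T^{-1}\Z^n$ is $A_G$-stable, has integral inner products, and contains $e_v$ and $\one$. If $\Lambda\subseteq\Z^n$, then $T$ is a permutation matrix and we are done.

Otherwise there is a prime $p$ for which $\Z^n\cap p\Lambda$ has nonzero image $\Psi$ in $\F_p^n$. For $\psi\in\Z^n\cap p\Lambda$, the numbers $\psi_v$ and $\one\cdot\psi$ are divisible by $p$, while $\psi\cdot\psi$ and $\psi\cdot A_G\psi$ are divisible by $p^2$. Hence $\psi_v$, $\one\cdot\psi$, $q$ and $q_{A_G}$ vanish on $\Psi$, also when $p=2$. They then vanish on $\Psi\otimes\bar\F_p$. This space is $A_G$-stable, so it contains an eigenvector, which contradicts (ii) by the first paragraph.
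\end{proof}

\section{Constructions} \label{sec:con}

We now build many graphs $H$ to which Proposition \ref{prop:crit} can be applied. Throughout, $n$ is large, $c$ denotes a positive absolute constant that may change, and
\[ \kappa=\lceil(\log n)^2\rceil,\quad k=8\kappa,\quad m=2\lceil(\log n)^{15}\rceil,\quad \ell=m^3,\quad Y=m^{10\kappa},\quad X=e^{(\log n)^7}. \]
Note that $m^{O(\kappa^3)}\le X$ and $(\log X)^2=o(m)$.

\subsection{Primes of $\Z[x]$}

An element $\lambda$ of a field determines a prime of $\Z[x]$, the kernel of $x\mapsto\lambda$. The rank at $x=\lambda$ of a matrix over $\Z[x]$ depends only on this prime. The \emph{norm} of a maximal ideal is the size of its residue field.

\begin{lem} \label{lem:primes}
Consider polynomials of degree at most $s$ with coefficients at most $M$ in absolute value, where $M\ge 2^s\ge4$.
\begin{enumerate}
\item[(i)] A nonzero such $f$ lies in $O(\log M)$ primes of height one. Each is $(p)$ with $p\le M$, or $(g)$ with $g$ a primitive irreducible factor of $f$.
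\item[(ii)] If $\qq$ is one of these and $f_1\notin\qq$ obeys the same bounds, then $\qq+(f_1)$ lies in $(\log M)^{O(1)}$ primes. They are maximal, of norm at most $M^{O(s^2)}$.
\item[(iii)] Let $\log M=n^{O(1)}$. Suppose a procedure, given a prime $\pp$, asks $n^{O(1)}$ questions of the form ``is $f\in\pp$?'', each $f$ being determined by the earlier answers. Then there is a set of $n^{O(1)}$ primes such that every $\pp$ contains a member of the set giving the same answers.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is unique factorization, and (ii) is clear if $\qq=(p)$. If $\qq=(g)$, the coefficients of the factor $g$ are at most $M^{O(1)}$. The residue characteristic $p$ divides the resultant of $g$ and $f_1$, a nonzero integer of size $M^{O(s)}$. As $g\not\equiv0 \pmod p$, (ii) follows.

For (iii), first run the procedure on the zero ideal. A prime giving different answers contains a nonzero polynomial asked about, hence one of $n^{O(1)}$ primes $\qq$ of height one. Run the procedure on each $\qq$. A prime containing $\qq$ and giving different answers is one of the maximal ideals in (ii).
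\end{proof}

Take a matrix of size $O(n)$ whose entries have degree at most 1 and bounded coefficients. Finding a maximal minor outside $\pp$, by adding one row and column at a time, is a procedure as in (iii). In particular, the closed set of primes at which the matrix has nonzero kernel has $n^{O(1)}$ minimal members.

\subsection{Layer construction}

Let $S_1,\dots,S_\ell$ be adjacency matrices of regular graphs on $\{1,\dots,m\}$. A \emph{wave} in a $\Z[x]$-module $R$ is a sequence $\phi$ of \emph{layers} $\phi_1,\dots,\phi_\ell\in R^m$ such that
\begin{equation} \label{eq:wave}
\phi_{i-1}+S_i\phi_i+\phi_{i+1}-x\phi_i\ \text{ is a constant vector}\qquad(1<i<\ell).
\end{equation}
Its \emph{differences} are the differences of two coordinates in the same layer. Adding a constant to a layer preserves \eqref{eq:wave}. A \emph{halving} is a 0-1 vector with exactly $m/2$ ones in each layer. In the next two lemmas, $y$ is a uniformly random halving.

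\begin{lem} \label{lem:fourier}
There are $(m/2-1)$-regular graphs $S_1,\dots,S_\ell$ with the following property. If $|R|\le X$, the differences of a wave $\phi$ generate the module $R$, and $\xi:R\to\R/\Z$ is a nonzero additive map, then
\[ \bigl|\E\exp(2\pi i\,\xi(y\cdot\phi))\bigr|\le e^{-cm}. \]
\end{lem}

\begin{proof}
Split the complete graph on $\{1,\dots,m\}$ into $m-1$ perfect matchings. Independently for each $i$, choose one of them, $M_i$, uniformly. Between every two pairs of $M_i$ put one of the two perfect matchings, according to a fair coin. These edges form $S_i$.

Fix $R$, $\xi$, $\phi_1$ and $\phi_2$. Up to a constant, $\phi_i$ is then determined by $S_1,\dots,S_{i-1}$. Put $\theta_i=\xi(\phi_i)$, and measure elements of $\R/\Z$ by their distance to $0$. Call layer $i$ \emph{good} if $\theta_i$ has a difference of size at least $1/16$.

First, $\theta_i$ cannot be constant for $2s+2$ consecutive $i$, where $s=\lfloor\log_2X\rfloor$. To see this, let $R_i$ be the group generated by the differences of $\phi_i$. By \eqref{eq:wave}, $R'=R_i+R_{i+1}$ generates $R$ as a module. A strictly increasing chain of subgroups has at most $s$ steps, so $R=R'+xR'+\dots+x^sR'$. Also $xR_i\subseteq R_{i-1}+R_i+R_{i+1}$. Hence $R=R_{i-s}+\dots+R_{i+s+1}$, and $\xi$ is nonzero on one of the summands.

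Next we show that differences grow. Call the differences of $\theta_i$ across the pairs of $M_i$ the \emph{gaps} of layer $i$. Let $\eta\le1/16$. Given the choices for earlier layers and $M_i$, each of the following holds with probability $1-O(1/m)$.
\begin{enumerate}
\item[(a)] If layer $i$ has a gap of size $\ge\eta$, then layer $i+1$ has eight gaps of size $\ge\eta/2$.
\item[(b)] If layer $i$ has eight gaps of size $\ge\eta/2$, then layer $i+1$ has a gap of size $\ge2\eta$.
\end{enumerate}
Mark the one or eight pairs of $M_i$ in question. We may assume $M_{i+1}\ne M_i$. Greedily choose at least $m/10$ pairs $\{a,a'\}$ of $M_{i+1}$ so that none meets a marked pair and no two meet the same pair of $M_i$. For each, consider the coins between the $M_i$-pair of $a$ and the marked pairs, and fix all other coins. Turning over one of these coins changes the new gap at $\{a,a'\}$ by plus or minus a marked gap, and changes no other chosen gap. In (a), each chosen gap therefore has size $\ge\eta/2$ with probability at least $1/2$, independently. In (b), some signed sum of marked gaps has size $\ge4\eta$: either one gap does, or a partial sum of their sizes lies in $[4\eta,8\eta]$. So each chosen gap has size $\ge2\eta$ with probability at least $2^{-8}$, independently. This proves (a) and (b).

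Now take $5s$ consecutive layers, and condition on the choices before them. At the first nonconstant $\theta_i$, the matching $M_i$ gives a nonzero gap with probability at least $1/m$. That gap has size at least $1/X$. Applying (a) and (b) at most $s$ times, we find a good layer among the $5s$ with probability at least $1/(2m)$. By Chernoff's bound, there are fewer than $m$ good layers in all with probability at most $\exp(-cm^2/\log X)$. There are $X^{O(\log X)}$ modules $R$, hence $\exp(O(m\log X))$ choices of $(R,\xi,\phi_1,\phi_2)$. So some choice of the $S_i$ gives at least $m$ good layers in every case.

In a good layer, $y$ separates two given coordinates with probability at least $1/2$, and then each way is equally likely. So this layer contributes a factor of modulus at most $\frac12+\frac12\cos\frac{\pi}{16}$ to the expectation.
\end{proof}

Fix these $S_i$. They also control fields that are too large for Lemma \ref{lem:fourier}.

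\begin{lem} \label{lem:large}
Let $x$ act on a field $F$ as $\lambda$, and suppose the subring generated by $\lambda$ has more than $Y$ elements, possibly infinitely many. If $\phi$ is a wave in $F$ with a nonzero difference, then $y\cdot\phi$ takes each value with probability at most $(5/6)^\kappa$.
\end{lem}

\begin{proof}
Take a maximal family of disjoint pairs of coordinates, each pair within a layer, whose differences have distinct subset sums. Suppose it contains $\kappa$ pairs. Revealing these in turn, $y$ separates each with conditional probability at least $1/3$. Given which $r$ of them are separated, and given $y$ elsewhere, $y\cdot\phi$ is uniform on $2^r$ values. The bound follows, as $\E\,2^{-r}\le(5/6)^\kappa$.

Suppose instead that the family uses $s<2\kappa$ coordinates. In each layer, subtract a constant so that some unused coordinate is $0$. Let $g\in F^s$ list the used coordinates. By maximality $\phi=Tg$, where $T$ has entries $0,\pm1$, contains an $s\times s$ identity matrix, and has a zero row in each layer. The condition that $Tg$ be a wave is a linear system in $g$ over $\Z[x]$. Its $s\times s$ minors have degree at most $2\kappa$ and coefficients at most $M=m^{6\kappa}$. Let $\mathfrak a$ be the ideal they generate. Since $g\neq0$, the prime of $\lambda$ contains a minimal prime $\qq$ over $\mathfrak a$.

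We claim $\qq$ lies in a maximal ideal $\mm$ of norm in $(Y,X]$. If $\qq$ is maximal, its norm exceeds $Y$ by hypothesis, and is at most $M^{O(\kappa^2)}$ by minimality and Lemma \ref{lem:primes}(ii). If $\qq=(p)$, then $p\le M$, and we can choose a norm in $(Y,YM]$. If $\qq=0$, do the same with $p=2$. If $\qq$ is generated by a nonconstant factor of a minor, factor it modulo a prime in $(Y,2Y]$ to get a norm in $(Y,(2Y)^{2\kappa}]$.

Over $\Z[x]/\mm$ the system has a solution $g'\ne0$, and $Tg'$ is a wave with a nonzero difference. By Lemma \ref{lem:fourier} and Fourier inversion, $y\cdot Tg'$ takes every value in this field. But it takes at most $(2m\ell+1)^{2\kappa}\le Y$ values, a contradiction.
\end{proof}

\subsection{A family of regular graphs}

\begin{con} \label{con:H}
The vertices of $H$ consist of $\tau,\tau'$, a \emph{chain}, and a \emph{core} $C$. The chain is a sequence of layers, each a copy of $\{1,\dots,m\}$. First comes a layer whose vertices we call \emph{ports}, then segments $\Sigma_{k+1},\Sigma_k,\dots,\Sigma_1$ of $\ell$ layers each, and then a last layer $\Omega$. The chain has $\gamma=O((\log n)^{62})$ vertices, and $C$ has $N=h-\gamma-2$.

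Inside $C$ fix, disjointly, vertices $u_j,u_j'$ for $1\le j\le k$, an ordered set $P$ of size $\lfloor2N/3\rfloor$, and sets $I_1,\dots,I_{m/2}$ of size $\gamma+\delta+2\beta$. The rest of $C$ is a set $C_0$ of size at least $N/4$. Fix $o\in C_0$. The edges are as follows.
\begin{enumerate}
\item Join corresponding vertices of consecutive layers. Put $S_i$ on the $i$-th layer of each segment. Join $\tau$ to $\tau'$ if $\beta=-1$.
\item For $1\le j\le k$, choose a halving $y_j$ of $\Sigma_j\cup\Omega$. Join its ones to $u_j$ and its zeros to $u_j'$.
\item Join each of $\tau$, $\tau'$ and the chain vertices other than ports to the initial part of $P$ that brings its degree to $d$.
\item Group the ports in pairs. Join both ports of the $s$-th pair to $I_s$, and split $C\setminus I_s$ equally between them. Each port $a$ now has a set $W_a$ of $d-1$ neighbors in $C$, and so has degree $d$.
\item Choose a graph on $C$, with adjacency matrix $A_C$, that makes $H$ $d$-regular.
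\end{enumerate}
\end{con}

The degrees required in (5) do not depend on the choices in (2) and (4). They equal $N/2+O(\gamma)$, and their sum is even because $d$ is. By the formula of McKay and Wormald \cite{MW}, any sequence of $N$ degrees $N/2+O(\sqrt N)$ with even sum is realized by
\begin{equation} \label{eq:MW}
2^{\binom N2-O(N\log N)}
\end{equation}
labeled graphs.

At most four initial parts of $P$ occur in (3), so they cut $P$ into at most five intervals. These intervals, the set $\bigcup I_s$, the set $C_0$ and the singletons $\{u_j\},\{u_j'\}$ will be called the \emph{cells} of $C$. Put $z_j=e_{u_j}-e_{u_j'}$, and extend $y_j$ by zero to $H$. Then
\begin{equation} \label{eq:A}
A=A_0+\sum_{j=1}^k(z_jy_j^T+y_jz_j^T),
\end{equation}
where $A_0$ does not depend on the $y_j$.

\begin{lem} \label{lem:core}
Make the choices in (4) and (5) uniformly and independently. With probability $1-o(1)$, the following hold for every field $F$ and every $\lambda\in F$.
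\begin{enumerate}
\item[(i)] If $\psi\in F^C$, the vector $(A_C-\lambda)\psi$ is constant on each cell, and the sum of $\psi$ over $W_a$ is the same for all ports $a$, then $\psi$ is constant.
\item[(ii)] The vectors $\psi\in F^H$ orthogonal to $\one,z_1,\dots,z_k$ with $(A-\lambda)\psi\in\spn(\one,z_1,\dots,z_k)$ form a space of dimension at most $\kappa$.
\end{enumerate}
\end{lem}

By \eqref{eq:A}, the space in (ii) does not depend on the $y_j$.

\begin{proof}
\emph{Small induced subgraphs.} Fix $U\subseteq C$ of size $\kappa$, and let $\pi(\Gamma)$ be the probability that the core induces the graph $\Gamma$ on $U$. We claim $\pi(\Gamma)\le2^{-c\kappa^2}$. By Chernoff's bound and \eqref{eq:MW}, with probability $1-2^{-cN^2}$ there are at least $N^2/100$ edges and $N^2/100$ non-edges between any two disjoint subsets of $C$ of size at least $N/5$. In such a core, every pair in $U$ lies in at least $N^2/100$ four-cycles that alternate between edges and non-edges and have their other two vertices outside $U$. Exchanging edges and non-edges on such a cycle preserves degrees, and each resulting core arises at most $N^2$ times. So $\pi(\Gamma')\ge(\pi(\Gamma)-2^{-cN^2})/100$ whenever $\Gamma'$ and $\Gamma$ differ in one pair. Iterating and summing over all $\Gamma'$ gives $1\ge1.01^{\binom\kappa2}\pi(\Gamma)-o(1)$, as claimed.

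\emph{Kernels.} Let $B(x)$ be either $A_C-x$, or $A-x$ symmetrically bordered by $\one,z_1,\dots,z_k$ and a zero block, with the choices in (2) and (4) fixed. We claim that with probability $1-o(1)$, the projection of $\ker B(\lambda)$ to $F^C$ has dimension less than $\kappa$ for all $F$ and $\lambda$.

Otherwise the kernel projects onto $F^U$ for some $U$ as above. Let $U'$ be the set of remaining indices. Then $B_{U'U'}\Xi=B_{U'U}$ has a solution $\Xi$, and $B_{UU}=B_{UU'}\Xi$. By symmetry this holds for every solution. Condition on the edges not inside $U$. Given the prime of $\lambda$, we can find a maximal nonvanishing minor of $B_{U'U'}$, solve by Cramer's rule, and ask which entries of $B_{UU'}\Xi$ vanish. The answers determine the graph on $U$. By Lemma \ref{lem:primes}(iii), only $n^{O(1)}$ graphs on $U$ arise this way. The conditional law of the graph on $U$ is uniform on the graphs with a certain degree sequence, and there are at most $\kappa^\kappa$ such sequences. So the probability for this $U$ is at most $\kappa^\kappa n^{O(1)}\max\pi$. Summing over at most $n^\kappa$ sets $U$ gives $o(1)$.

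\emph{Proof of (i).} Fix a core for which $A_C-\lambda$ always has corank less than $\kappa$. Constants satisfy the hypotheses of (i), so we impose $\psi_o=0$ and must show $\psi=0$. There are at most $2k+7$ cells, so the conditions on cells leave a space of dimension at most $18\kappa$.

Divide the pairs of ports into three nearly equal batches, and impose their conditions one batch at a time. Before each batch, the primes admitting a nonzero solution form a closed set with $n^{O(1)}$ minimal members. Fix one of these. A nonzero solution has two unequal coordinates. For all but at most two $s$, both lie outside $I_s$, and then the sum over a port of the $s$-th pair takes any given value with probability at most $3/4$. So, after the first pair of the batch, every three pairs lower a positive dimension with probability at least $1/4$. The batch therefore removes the chosen prime with probability $1-e^{-cm}$. With probability $1-o(1)$, each batch removes all the minimal members. Since $\Z[x]$ has Krull dimension 2, no prime survives three batches.

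\emph{Proof of (ii).} Take one port $a$ from each pair, and restrict $\one$ and the indicator vectors of these $W_a$ to $C_0$. Modulo a given $p$, they are dependent with probability at most $m2^m(N+1)2^{-N/4}$, because a space of dimension at most $m$ contains at most $2^m$ 0-1 vectors. Independence modulo 2 gives a nonzero minor of size at most $m!$, and hence independence modulo all $p>m!$. So with probability $1-o(1)$ they are independent over every field.

Suppose $\psi$ as in (ii) vanishes on $C$, and let $\mu$ be the coefficient of $\one$ in $(A-\lambda)\psi$. The equations on $C_0$ show that paired ports have equal values. Comparing with the equations on $I_s$ shows that these values are zero, and so is $\mu$. The equations on successive layers now show that $\psi$ vanishes on the chain. The equation at the first vertex of $P$ gives $\psi\in Fz_0$. Together with the claim on kernels, this proves (ii).
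\end{proof}

Fix choices in (4) and (5) satisfying Lemma \ref{lem:core}. The next lemma says that, with two exceptions, eigenvectors can be seen on the segments.

\begin{lem} \label{lem:visible}
Let $1\le j\le k+1$. Suppose $\psi\in F^H$ is orthogonal to $z_j,\dots,z_k$ and
\[ (A-\lambda)\psi-\eta\in\spn(\one,z_j,\dots,z_k), \]
where $\eta$ is supported on $\Omega$. Then $\psi$ restricts to a wave on $\Sigma_j$. If all differences of this wave vanish, then $\eta=0$ and $\psi\in\spn(\one,z_0)$.
\end{lem}

\begin{proof}
We have $\psi_{u_i}=\psi_{u_i'}$ for $i\ge j$. So on each layer of $\Sigma_{k+1},\dots,\Sigma_j$, the sum of $\psi$ over the neighbors in $C$ is constant, and \eqref{eq:wave} holds there. This part is valid over any commutative ring.

If $\psi$ is constant on each layer of $\Sigma_j$, then by \eqref{eq:wave} it is constant on each earlier layer, including the ports. The equations at the ports and on $C$ now give the hypotheses of Lemma \ref{lem:core}(i), so $\psi$ is constant on $C$. Subtract a multiple of $\one$ to make it zero there. Let $\alpha$ be its value at the ports and $\mu$ the coefficient of $\one$ in $(A-\lambda)\psi-\eta$. The equations on $C_0$ and $I_1$ read $\frac m2\alpha=\mu=(\frac m2+1)\alpha$, so $\alpha=\mu=0$. As before, $\psi$ then vanishes on the chain and lies in $Fz_0$. The equations on $\Omega$ give $\eta=0$.
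\end{proof}

\section{Removing isotropic eigenvectors} \label{sec:flag}

In this section we choose $y_1,\dots,y_k$ and $b$, in that order, to prove the following.

\begin{prop} \label{prop:choice}
There are halvings $y_1,\dots,y_k$ and a 0-1 vector $b$ satisfying \eqref{eq:b} for which both hypotheses of Proposition \ref{prop:crit} hold.
\end{prop}

\subsection{A flag of quadratic spaces}

Let $F=\Z[x]/\mm$ for a maximal ideal $\mm$, with $\lambda$ the class of $x$, or let $F=\R$ and $\lambda\in\R$. Put $V=F^H$, except that $V=\one^\perp$ if $F$ has characteristic 2 and $h$ is odd. For $0\le j\le k$, let
\[ V_j=\{\psi\in V: z_i\cdot\psi=0\text{ for }j<i\le k\}. \]
Let $Q=q_A-\lambda q$, with polar form $\langle\psi,\psi'\rangle=Q(\psi+\psi')-Q(\psi)-Q(\psi')$. This equals $\psi\cdot(A-\lambda)\psi'$ plus a multiple of $(\one\cdot\psi)(\one\cdot\psi')$. Write $\rad V_j$ for its radical on $V_j$.

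By \eqref{eq:A}, the restriction of $Q$ to $V_j$ depends only on $y_1,\dots,y_j$. We have $V_j=V_{j-1}\oplus Fa_j$ with $a_j=e_{u_j}-e_o$. The value $Q(a_j)$ does not depend on $y_j$, and
\begin{equation} \label{eq:fresh}
\langle a_j,\psi\rangle=y_j\cdot\psi+(\text{a term independent of }y_j,\dots,y_k)\qquad(\psi\in V_{j-1}).
\end{equation}

Let $\mathcal N$ be spanned by $z_0$ if $\lambda=\beta$, and by $\one$ if $\lambda=d$ and $\one\in V$; it is zero if neither applies. We have $\langle z_0,\psi\rangle=(\beta-\lambda)\,z_0\cdot\psi$, and $\langle\one,\psi\rangle=(d-\lambda)\,\one\cdot\psi$ when $\one\in V$. Hence $\mathcal N=\spn(\one,z_0)\cap\rad V_j$ for each $j$. Also $Q$ vanishes on $\mathcal N$; in characteristic 2 this uses that $d$ is even. By Lemma \ref{lem:visible}, for $1\le j\le k+1$,
\begin{equation} \label{eq:vis}
\text{each }\psi\in\rad V_{j-1}\setminus\mathcal N\text{ is a wave on }\Sigma_j\text{ with a nonzero difference.}
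\end{equation}
The same is true over extensions of $F$. Define
\[ E_j=\{\psi\in\rad V_j:Q(\psi)=0\},\qquad K_j=\{\psi\in E_j\otimes\bar F:q(\psi)=0\}. \]
On the radical, $Q$ is zero or (in characteristic 2) the square of a linear form. So $E_j$ is a subspace, and its formation commutes with field extension. The cone $K_j$ has at most two irreducible components. Put
\[ r_j=\dim E_j/\mathcal N,\qquad c_j=\dim K_j. \]
Lemma \ref{lem:core}(ii) gives $r_0\le\kappa+1$. An eigenvector violating Proposition \ref{prop:crit}(ii) lies in $K_k$ for the corresponding $\mm$.

Since $E_j\cap V_{j-1}\subseteq E_{j-1}$, we always have $r_j\le r_{j-1}+1$ and $c_j\le c_{j-1}+1$. If $\langle a_j,\cdot\rangle$ does not vanish on $\rad V_{j-1}$, then $\rad V_j\subseteq V_{j-1}$, and so
\begin{equation} \label{eq:cut}
E_j\text{ and }K_j\text{ are the sections of }E_{j-1}\text{ and }K_{j-1}\text{ by }\langle a_j,\cdot\rangle=0.
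\end{equation}

\subsection{Equidistribution}

Fix $y_1,\dots,y_{j-1}$ and write $y=y_j$. A \emph{linear test} at $\mm$ is a function $y\mapsto y\cdot\psi+\mu$, with $\psi\in\rad V_{j-1}\setminus\mathcal N$ and $\mu\in F$. We attach to each $\mm$ a function $D_\mm(y)\in F$ such that
\begin{equation} \label{eq:down}
D_\mm(y)\ne0\quad\Longrightarrow\quad r_j=\max(r_{j-1}-1,0).
\end{equation}

If $\rad V_{j-1}\ne\mathcal N$, choose $\psi\in\rad V_{j-1}\setminus\mathcal N$, lying in $E_{j-1}$ if possible. Put $D_\mm=\langle a_j,\psi\rangle$. This is a linear test, and \eqref{eq:down} follows from \eqref{eq:cut}.

If $\rad V_{j-1}=\mathcal N$, there is $g=g(y)\in V_{j-1}$, unique modulo $\mathcal N$, with $\langle a_j-g,V_{j-1}\rangle=0$. Put
\[ D_\mm=Q(a_j-g)=Q(a_j)-Q(g). \]
Then $E_j=\mathcal N$ if $D_\mm\ne0$, and $E_j=\mathcal N+F(a_j-g)$ otherwise. If $\mathcal N=0$, the same definition makes sense over the ring $F[\epsilon]/(\epsilon^2)$, with $x$ acting as $\lambda+\epsilon$. This ring is a quotient of $\Z[x]$. The resulting function is $D'_\mm=D_\mm-\epsilon\,q(a_j-g)$, so
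\begin{equation} \label{eq:double}
c_j\ge1\quad\Longleftrightarrow\quad D'_\mm=0.
\end{equation}
In this second case we call $D_\mm$ and $D'_\mm$ \emph{quadratic tests}.

\begin{lem} \label{lem:equi}
Choose one test at each of several distinct maximal ideals. Suppose the product $R$ of the rings in which they take values has $|R|\le X$. If $y$ is a uniform halving of $\Sigma_j\cup\Omega$, then the tuple of tests takes each value in $R$ with probability $(1+o(1))/|R|$, uniformly.
\end{lem}

\begin{proof}
It suffices to bound each nontrivial Fourier coefficient by $e^{-cm}$. Write $y=y'+y''$, with $y'$ on $\Omega$ and $y''$ on $\Sigma_j$. The factors of $R$ have coprime annihilators, so a set generates a product of them if it generates each one. For a character that is trivial on the quadratic factors, condition on $y'$ and apply \eqref{eq:vis} and Lemma \ref{lem:fourier}.

Otherwise let $\Phi(y)\in\R/\Z$ be the phase. By Cauchy--Schwarz,
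\[ \bigl|\E\, e^{2\pi i\Phi}\bigr|^2\le\E_{y',\tilde y'}\bigl|\E_{y''}\,e^{2\pi i(\Phi(y'+y'')-\Phi(\tilde y'+y''))}\bigr|, \]
where $\tilde y'$ is an independent copy of $y'$. With probability $1-e^{-cm}$, the vector $\eta=y'-\tilde y'$ has an entry $\pm1$. Assume so. The linear tests contribute a constant to the inner phase. For a quadratic test, \eqref{eq:fresh} gives $g(y'+y'')=g(\tilde y'+y'')+\zeta$, where $\zeta\in V_{j-1}$ is chosen with $\langle\zeta,\psi\rangle=\eta\cdot\psi$ on $V_{j-1}$. So the two values of the test differ by $-y''\cdot\zeta$ plus a term independent of $y''$. By Lemma \ref{lem:visible}, $\zeta$ is a wave on $\Sigma_j$, and one of its differences is a unit (for $D'_\mm$, reduce modulo $\epsilon$ to see this). Lemma \ref{lem:fourier}, applied to the product of the quadratic factors, bounds the inner expectation.
\end{proof}

\subsection{Proof of Proposition \ref{prop:choice}}

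Let $\nu_0\ge64$ be an absolute constant, to be chosen at the end. Write $\nu$ for the norm of $\mm$. Call $\mm$ \emph{small} if $\nu\le\nu_0$, or if it is $(p,x-\beta)$ or $(p,x-d)$ with $p\mid h(d-\beta)$. Call any other $\mm$ \emph{medium} if $\nu\le Y$, and \emph{large} otherwise. The norms of the small ideals have product $n^{O(1)}$. If $\mm$ is not small, then $\mathcal N$ is zero or a line on which $q\ne0$. So $K_j$ meets $\mathcal N\otimes\bar F$ only in $0$, and $c_j\le r_j$.

For $j=1,\dots,k$ in turn, choose $y_j$ uniformly subject to $D_\mm(y_j)\ne0$ for every small $\mm$. By Lemma \ref{lem:equi}, this condition has probability at least $n^{-O(1)}$. Finally let $b$ be a uniform halving $y_{k+1}$ on $\Sigma_{k+1}$, with its other entries fixed so that \eqref{eq:b} holds.

Given $y_1,\dots,y_{j-1}$, take $\psi\in\rad V_{j-1}\setminus\mathcal N$ and a scalar $\mu$, both over $\bar F$. Then, for $j\le k+1$,
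\begin{equation} \label{eq:anti}
\Pr(y_j\cdot\psi=\mu)\le\begin{cases}2/\nu&\text{if $\mm$ is medium,}\\ n^{-10}&\text{if $\mm$ is large or }F=\R.\end{cases}
\end{equation}
For the first bound, apply an $F$-linear map $\bar F\to F$ that keeps a difference of $\psi$ nonzero. Then use Lemma \ref{lem:equi} at $\mm$ and the small ideals together, or Lemma \ref{lem:fourier} if $j=k+1$. The second bound follows from Lemma \ref{lem:large}, since $n^{O(1)}(5/6)^\kappa\le n^{-10}$. For medium $\mm$, Lemma \ref{lem:equi} likewise gives $\Pr(D_\mm=0)\le2/\nu$ and $\Pr(D'_\mm=0)\le2/\nu^2$.

Suppose $\mm$ is not small and $c_{j-1}\ge1$. Apply \eqref{eq:anti} to one nonzero point on each component of $K_{j-1}$. By \eqref{eq:fresh} and \eqref{eq:cut},
\begin{equation} \label{eq:cone}
\Pr(c_j\ge c_{j-1}\mid y_1,\dots,y_{j-1})\le\begin{cases}4/\nu&\text{if $\mm$ is medium,}\\2n^{-10}&\text{if $\mm$ is large.}\end{cases}
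\end{equation}
Say $\mm$ is \emph{bad} if Proposition \ref{prop:crit}(ii) fails for an eigenvalue whose prime is $\mm$.

\medskip\noindent\emph{Small ideals.}
By \eqref{eq:down} we have $r_k=0$. So a violating eigenvector has the form $\psi=\alpha\one+\alpha'z_0$. As $b\cdot z_0=1$, we have $\alpha\ne0$, and then $\one\cdot\psi=0$ forces $p\mid h$. If $p$ is odd, $q(\psi)=0$ gives $\alpha'=0$, and so $b\cdot\psi=-\alpha\delta/2\ne0$. If $p=2$, then $\delta=2$ and
\[ q(\psi)=\tfrac h2\alpha^2+\alpha'^2,\qquad (b\cdot\psi)^2=(\tfrac h2-1)\alpha^2+\alpha'^2 \]
cannot both vanish. Thus no small ideal is bad.

\medskip\noindent\emph{Medium ideals.}
Here the implied constants do not depend on $\nu_0$. We claim
\begin{equation} \label{eq:r}
\Pr(r_j\ge s)=O(\nu^{-s})\qquad(3\kappa\le j\le k,\ \ s=1,2,3).
\end{equation}
Call a step exceptional if $D_\mm=0$. This has conditional probability at most $2/\nu$, and raises $r$ by at most 1. If $r_0,\dots,r_j$ are all positive, at least $(j-\kappa)/2\ge j/3$ steps were exceptional. This has probability at most $2^j(2/\nu)^{j/3}=O(\nu^{-3})$. If $r_j\ge s$ and the last zero is $r_{j-t}$, then $t\ge s$ and at least $(t+s)/2$ of the last $t$ steps were exceptional. These events have total probability at most $\sum_{t\ge s}2^t(2/\nu)^{(t+s)/2}=O(\nu^{-s})$, which proves \eqref{eq:r}.

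If $c_k=1$, then $K_k$ consists of at most two lines. So by \eqref{eq:anti},
\[ \Pr(\mm\text{ is bad})\le\Pr(c_k\ge2)+\frac4\nu\Pr(c_k\ge1). \]
This is $O(\nu^{-2})$ by \eqref{eq:r}. For odd $p$ and $\mathcal N=0$ we need more. In that case, for $j>3\kappa$, \eqref{eq:down} and \eqref{eq:double} give
\[ \Pr(c_j\ge1)\le\Pr(r_{j-1}\ge2)+\frac2\nu\Pr(r_{j-1}=1)+\frac2{\nu^2}=O(\nu^{-2}). \]
Then \eqref{eq:cone} gives
\[ \Pr(c_k\ge2)\le\Pr(r_{k-1}\ge3)+\frac4\nu\Pr(c_{k-1}\ge1)=O(\nu^{-3}), \]
so such an $\mm$ is bad with probability $O(\nu^{-3})$. There are at most $\nu$ maximal ideals of norm $\nu$, and at most two above each $p$ with $\mathcal N\ne0$. Hence some medium ideal is bad with probability
\[ O\Bigl(\sum_{\nu>\nu_0}\nu\cdot\nu^{-3}+\sum_{2^e>\nu_0}2^e\cdot2^{-2e}+\sum_{p>\nu_0}p^{-2}\Bigr)=O(1/\nu_0). \]
Choose $\nu_0$ to make this less than $1/2$.

\medskip\noindent\emph{Real eigenvalues.}
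Let $\chi_j(x)$ be the determinant of the form $\psi\cdot(x-A)\psi'$ on the lattice of integer vectors orthogonal to $z_{j+1},\dots,z_k$. Its leading coefficient is $2^{k-j}$. Its roots are real, and the multiplicity of a root $\lambda$ is $\dim\rad V_j$. Apply \eqref{eq:anti} at the at most $h$ roots at each step. With probability $1-o(1)$, we get $r_j\le\max(r_{j-1}-1,1)$ for all $j$ and all real $\lambda$, and hence $r_j\le1$ for $j\ge\kappa$.

Choose a prime $p_*\in(n,2n]$, and a maximal ideal $\mm_*$ above 2 with norm in $(n,2n]$. The ideals $(p_*,x-\beta)$, $(p_*,x-d)$ and $\mm_*$ are medium. By \eqref{eq:r}, with probability $1-o(1)$ all three have $r_j=0$ for every $j\ge3\kappa$. Reduction modulo $p_*$ cannot lower a corank, so $\beta$ and $d$ are then simple roots of $\chi_j$. Thus $\chi_j$ has distinct roots for all $j\ge3\kappa$.

In particular, $A$ has simple spectrum. By \eqref{eq:b}, $b$ is orthogonal to neither $z_0$ nor $\one$. By \eqref{eq:anti}, with probability $1-o(1)$ it is orthogonal to no other real eigenvector. This gives Proposition \ref{prop:crit}(i).

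\medskip\noindent\emph{Large ideals.}
Suppose $\chi_j$ has distinct roots and $r_j=0$ at $\mm_*$. These conditions depend only on $y_1,\dots,y_j$, and we claim they imply that at most $n^4$ ideals have $c_j\ge1$.

For odd $p$, the standard form is nondegenerate on $V_j$, and an isotropic eigenvector of a self-adjoint operator belongs to a multiple eigenvalue. So $\mm$ contains $\chi_j$ and $\chi_j'$, and $p$ divides their resultant. This is a nonzero integer of size $n^{O(n^2)}$. That leaves $O(n^2\log n)$ primes $p$, with at most $n$ ideals each. For $p=2$, we have $E_j\ne0$ exactly when the discriminant of $Q$ on $V_j$ vanishes (the half-discriminant, if $\dim V_j$ is odd). This is a polynomial in $\lambda$ over $\F_2$ of degree at most $n$. It is nonzero at $\mm_*$, so it lies in at most $n$ maximal ideals. The claim follows.

Now apply \eqref{eq:cone} at the large ideals among these, at each step $j>3\kappa$. With probability $1-o(1)$, every large $\mm$ has $c_j\le\max(c_{j-1}-1,1)$ for all such $j$. Since $c_{3\kappa}\le r_{3\kappa}\le4\kappa+1$ and $k=8\kappa$, this gives $c_k\le1$. The cones $K_k$ at large ideals then consist of at most $2n^4$ lines in total. By \eqref{eq:anti}, with probability $1-o(1)$ none is orthogonal to $b$, so no large ideal is bad.

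Altogether, both hypotheses of Proposition \ref{prop:crit} hold with probability at least $1/2-o(1)$. \qed

\section{Counts and conjectures} \label{sec:count}

\begin{thm} \label{thm:main}
For all large $n$, there are at least $2^{\binom n2-n(\log n)^{63}}$ nonisomorphic connected md2 graphs $G$ of order $n$ which are determined, among all graphs of order $n$, by each of the following:
\begin{enumerate}
\item[(i)] the Ihara zeta function $Z_G$;
\item[(ii)] any one of the methods (M1)--(M4);
\item[(iii)] any two of the spectra of $A_G$, $L$ and $|L|$.
\end{enumerate}
\end{thm}

\begin{proof}
For almost all of the labeled cores counted in \eqref{eq:MW}, some choice of ports satisfies Lemma \ref{lem:core}. By Propositions \ref{prop:choice} and \ref{prop:crit}, each such core is an induced subgraph of a rigid almost regular graph of order $n$. One isomorphism class arises from at most $n!$ labeled cores. Since $n-N=O((\log n)^{62})$, we obtain
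\begin{equation} \label{eq:count}
2^{\binom n2-O(n(\log n)^{62})}
\end{equation}
classes. Proposition \ref{prop:zeta} applies to them, and each of (M2)--(M4) determines $Z_G$.
\end{proof}

Durfee and Martin also conjecture that their methods determine almost all graphs that are not DS. For (M3), and hence (M4), this too holds on a logarithmic scale.

\begin{cor} \label{cor:nonDS}
For all large $n$, at least $2^{\binom n2-n(\log n)^{63}}$ graphs of order $n$ are determined by (M3) but are not DS.
\end{cor}

\begin{proof}
Let $G$ be one of the graphs above, of order $n-5$. It contains a triangle, formed by an edge of some $S_i$ and a vertex of $P$. The disjoint union of $G$ and the star $K_{1,4}$ is not DS, as the star is cospectral with a 4-cycle plus an isolated vertex.

Suppose (M3) does not separate $G'$ from this union. Method (M3) determines the degree sequence \cite{WLLX} and the spectra of $L$ and $|L|$ (see \cite[\S3.1]{DM}). So $G'$ has two components, exactly one of them bipartite. Five of its degrees are $4,1,1,1,1$, and the rest are $n/2+O(1)$. A component without a vertex of large degree is a tree. If the bipartite component had a vertex of large degree, it would have two adjacent ones, and hence $n-O(1)$ vertices. The other component would then be a tree, which is impossible.

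So the bipartite component is a tree, and the pruned graph of $G'$ is connected. Its zeta function is $Z_G$, so it has $e(G)$ edges, and the pole at $t=1$ shows that it has $n-5$ vertices. By Theorem \ref{thm:main} it is isomorphic to $G$. The degree sequence now forces $G'\cong G\sqcup K_{1,4}$. The count follows from \eqref{eq:count}.
\end{proof}

Two things separate Theorem \ref{thm:main} from the conjectures of \cite{DM}. First, Proposition \ref{prop:zeta} extracts two characteristic polynomials from $Z_G$ only because all degrees but one agree. For a typical degree sequence, we do not know how to produce a rational orthogonal matrix from an equality of zeta functions. Second, our graphs contain a planted chain, which a typical almost regular graph does not. We expect that the chain is not needed.

\begin{conj}
With $d$ and $\delta$ chosen from $n$ as in Section \ref{sec:ihara}, almost all graphs of order $n$ with degrees $d+1,\dots,d+1,d+1-\delta$ are rigid, and hence determined by their Ihara zeta function.
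\end{conj}

\begin{thebibliography}{WLLX11}

\bibitem[Bas92]{B} H. Bass, \emph{The Ihara--Selberg zeta function of a tree lattice}, Internat. J. Math. \textbf{3} (1992), 717--797.

\bibitem[CTV06]{CTV} K. Costello, T. Tao and V. Vu, \emph{Random symmetric matrices are almost surely nonsingular}, Duke Math. J. \textbf{135} (2006), 395--413.

\bibitem[DM15]{DM} C. Durfee and K. Martin, \emph{Distinguishing graphs with zeta functions and generalized spectra}, Linear Algebra Appl. \textbf{481} (2015), 54--82; arXiv:1410.1610.

\bibitem[Has89]{H} K. Hashimoto, \emph{Zeta functions of finite graphs and representations of $p$-adic groups}, Adv. Stud. Pure Math. \textbf{15} (1989), 211--280.

\bibitem[KK24]{KK} I. Koval and M. Kwan, \emph{Exponentially many graphs are determined by their spectrum}, Q. J. Math. \textbf{75} (2024); arXiv:2309.09788.

\bibitem[MW90]{MW} B. D. McKay and N. C. Wormald, \emph{Asymptotic enumeration by degree sequence of graphs of high degree}, European J. Combin. \textbf{11} (1990), 565--580.

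\bibitem[NW22]{NW} H. H. Nguyen and M. M. Wood, \emph{Random integral matrices: universality of surjectivity and the cokernel}, Invent. Math. \textbf{228} (2022), 1--76.

\bibitem[TV09]{TV} T. Tao and V. Vu, \emph{Inverse Littlewood--Offord theorems and the condition number of random discrete matrices}, Ann. of Math. \textbf{169} (2009), 595--632.

\bibitem[VW25]{VW} A. Van Werde, \emph{Cokernel statistics for walk matrices of directed and weighted random graphs}, Combin. Probab. Comput. (2025).

\bibitem[Wan17]{W} W. Wang, \emph{A simple arithmetic criterion for graphs being determined by their generalized spectra}, J. Combin. Theory Ser. B \textbf{122} (2017), 438--451.

\bibitem[WLLX11]{WLLX} W. Wang, F. Li, H. Lu and Z. Xu, \emph{Graphs determined by their generalized characteristic polynomials}, Linear Algebra Appl. \textbf{434} (2011), 1378--1387.

\bibitem[WX06]{WX} W. Wang and C.-X. Xu, \emph{A sufficient condition for a family of graphs being determined by their generalized spectra}, European J. Combin. \textbf{27} (2006), 826--840.

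\bibitem[Xia26]{X} Z. Xiang, \emph{Almost all graphs are determined by their generalized spectrum}, arXiv:2610.11047 (2026).

\end{thebibliography}

\end{document}
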